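\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[Generalized Fermat equations for almost all coefficients]
{Generalized Fermat equations of signature $(2,r,n)$ and $(r,r,n)$, for almost all coefficients}
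\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\geq 5$ be a prime and $C$ a nonzero integer. In this paper, we show that, for almost all pairs of integers $(A,B)$, neither of the equations
$$
Ax^2+By^r=Cz^n, \qquad Ax^r+By^r=Cz^n
$$
has a solution in coprime integers once $n$ is large enough. This proves the finiteness conjecture of Darmon and Granville in these two families of signatures, for a set of coefficients of density one. The proof completes Darmon's program for these equations unconditionally and without computing any Hilbert modular forms. It gives a criterion that can be checked by hand; for example, $7x^2+409y^5$ is never an $n$th power with $x$ and $y$ coprime and $n$ large.
\end{abstract}

\maketitle

\section{Introduction}

Much of the work on Diophantine equations since the proof of Fermat's Last Theorem has concerned the equation
\begin{equation} \label{main-eq}
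Ax^q+By^r=Cz^n,
\end{equation}
where $A$, $B$ and $C$ are nonzero integers. An integer solution is called {\it primitive} if $\gcd(x,y,z)=1$. When the exponents are fixed, the basic result is the following.

\begin{theorem}[Darmon--Granville \cite{DG}] \label{DG}
If $1/q+1/r+1/n<1$, then equation \eqref{main-eq} has only finitely many primitive solutions.
\end{theorem}

Darmon and Granville conjectured that the triples $(x^q,y^r,z^n)$ remain finite in number when the exponents vary. This is open even if we fix $q$ and $r$ and let only $n$ grow. Frey elliptic curves are available for few pairs $(q,r)$, and Darmon \cite{Da00} proposed to replace them by abelian varieties with real multiplication. A solution with $n=p$ prime should give such a variety, which should be modular and congruent modulo $p$ to a Hilbert newform of bounded level. One must then eliminate these newforms.

The construction and the modularity are now known in great generality; see Golfieri Madriaga and Pacetti \cite{GP}, and Mocanu, Pacetti and Villagra Torcomian \cite{MPV}. Elimination remains difficult, since the spaces of forms are soon too large to compute. For signature $(2,r,p)$, Cazorla Garc\'{\i}a, Koutsianas and Villagra Torcomian \cite{CKV} develop the earlier steps, and treat the solutions of $-5x^2+y^5=z^{2p}$ with $2\mid x$ and $3\mid y$. The approach of \cite{CPV} to other signatures assumes Darmon's large image conjecture. For signature $(r,r,p)$, where the program was set up in \cite{BCDF1}, the recent unconditional results that cover many values of $r$ have $A=B=1$.

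\begin{theorem}[Freitas \cite{Fr}; Billerey--Chen--Dieulefait--Freitas \cite{BCDF2}]
For each prime $r\geq 11$, there are infinitely many $C$ such that $x^r+y^r=Cz^p$ has no nontrivial primitive solutions for large primes $p$. If $5\leq r<3000$ is prime and $2$ is inert in $\Q(\zeta_r)^+$, then $x^r+y^r=z^p$ has, for large primes $p$, no nontrivial primitive solutions with $z$ an odd multiple of $r$.
\end{theorem}

We will carry out the elimination step in both families, for every $r$ and almost all $A$ and $B$. Throughout the paper, we assume that $r$ is prime and that
\begin{equation} \label{sig}
q=2 \mbox{ and } r\geq 3, \qquad \mbox{or} \qquad q=r\geq 5.
\end{equation}
Our main result is as follows.

\begin{theorem} \label{main1}
Fix $q$ and $r$ satisfying \eqref{sig}, and a nonzero integer $C$. For all but $o(H^2)$ pairs $(A,B)$ with $1\leq |A|,|B|\leq H$, equation \eqref{main-eq} has no primitive solutions with $n>n_0(A,B,C,r)$. For these pairs, it has only finitely many primitive solutions $(x,y,z,n)$ with $n\geq 7$.
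\end{theorem}

The theorem passes at once to multiples of $q$ and $r$. It thus holds for any two exponents of which one is even and the other has an odd prime factor, and for any two exponents with a common prime factor greater than $3$. For $q=r$ and $C=1$, it says that almost all diagonal binary forms of degree $r$ primitively represent only finitely many $n$th powers with $n\geq 7$. Bennett and Dahmen \cite{BD} proved statements of this kind for many Klein forms, which have degree $3$, $4$, $6$ or $12$.

Theorem \ref{main1} is not explained by local obstructions. Suppose that $C=1$, $\gcd(A,B)=1$ and $n=p>r$ is prime. If $\ell\nmid A$, then \eqref{main-eq} has a primitive solution in $\Z_\ell$ with $y=0$ and with $x$ and $z$ powers of $A$, and similarly if $\ell\nmid B$. Almost all such equations therefore violate the local-global principle for every large prime $p$.

We deduce Theorem \ref{main1} from an explicit criterion. Define
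$$
S=\{\ell \mbox{ prime} : \ell\mid 6rC \mbox{ or } \ell^2\mid AB\},
$$
and let $S_A$ and $S_B$ be the sets of primes outside $S$ that divide $A$ and $B$, respectively. An {\it $S$-unit} is a nonzero rational number, of either sign, that is a unit at every prime outside $S$.

\begin{theorem} \label{main2}
Assume \eqref{sig}, and that
\begin{enumerate}
\item[(H1)] $S_B$ contains a prime congruent to $-1$ modulo $r$;
\item[(H2)] if $q=2$, then $S_A$ contains a prime congruent to $-1$ modulo $4$.
\end{enumerate}
If equation \eqref{main-eq} has primitive solutions for infinitely many $n$, then there is an $S$-unit $d$ such that $Ad$ is a $q$th power modulo every prime in $S_B$.
\end{theorem}

For $q=2$, simple congruences suffice to rule out such a $d$.

\begin{corollary} \label{cor}
Let $r\neq 7$ be an odd prime, and let $B$ be squarefree and coprime to $7$. Suppose that $B$ has prime factors $\ell_1>3$ and $\ell_2$ with
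$$
\ell_1\equiv -1 \pmod{r}, \qquad \ell_2\equiv 1 \pmod{24r}, \qquad \ell_2\equiv 3 \pmod{7}.
$$
Then $7x^2+By^r=z^n$ has no primitive solutions for large $n$. The same is true of $7x^2+409y^5=z^n$.
\end{corollary}

One may also let $C$ vary. This is of little interest for $q=r$, where a prime factor of $C$ usually gives a local obstruction. For $q=2$, we have the following.

\begin{theorem} \label{main3}
Let $r$ be an odd prime. Among the triples $(A,B,C)$ with $1\leq |A|,|B|,|C|\leq H$, the proportion for which $Ax^2+By^r=Cz^n$ has no primitive solutions for large $n$ is at least $1/2-o(1)$.
\end{theorem}

The idea behind Theorem \ref{main2} is that the traces of Frobenius of a suitable Frey variety, reduced modulo a fixed small ideal, detect the class of $Cz^p$ modulo $q$th powers. For large $p$, the newform obtained by level lowering inherits this structure. It therefore carries a class of its own, which is unramified at the primes dividing $z$ outside $S$, and this class provides $d$. We never need to know that the newform comes from a member of the Frey family.

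For elliptic curves, the passage of congruences from the Frey curve to the newform is a familiar device. Kraus \cite{Kr} uses it for rational $2$-torsion, Bennett and Dahmen \cite{BD} for division fields, and Bennett, Bruni and Freitas \cite{BBF} for the square class of the discriminant. For Frey varieties, the reduction of the newform modulo the prime above $r$ is exploited in \cite[Proposition 3.20]{Da00} and in \cite{BCDF2}, which is the work closest to ours in method. Our Proposition \ref{limit} is the analogue of results in \cite[Sections 3 and 4]{BCDF2}. What is new is the elimination argument of Sections \ref{cong} and \ref{finish}.

We do not prove the conjecture of Darmon and Granville for all coefficients, and we say nothing about distinct odd primes $q$ and $r$. These limitations are discussed in Section \ref{limits}.

\smallskip

The paper is organized as follows. In Section \ref{Frey}, we define the Frey varieties and determine their reduction outside $S$. Section \ref{cong} contains two congruences for their traces. In Section \ref{modular}, we prove modularity and lower the level. We complete the proof of Theorem \ref{main2} in Section \ref{finish}, and deduce the other results in Section \ref{apps}.

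\section{Frey varieties} \label{Frey}

Until the end of Section \ref{finish}, we assume the hypotheses of Theorem \ref{main2}, including the existence of primitive solutions for infinitely many $n$. We may suppose that $S_A$ is nonempty, since otherwise we can take $d=1/A$. We may also suppose that no primitive solution has $|z|=1$, since otherwise we can take $d=\pm 1/C$. Write
$$
g=\frac{r-1}{2}, \quad \zeta=\zeta_r, \quad L=\Q(\zeta), \quad K=\Q(\zeta+\zeta^{-1}), \quad \Sigma=S\cup S_A\cup S_B,
$$
and let $\OO$ be the ring of integers of $K$. We denote the absolute Galois group of a field $F$ by $G_F$, and the mod $r$ cyclotomic character by $\omega$.

\begin{lemma} \label{coprime}
For a primitive solution with $n\geq 2$, a prime $\ell\notin S$ divides at most one of $Ax^q$, $By^r$ and $Cz^n$, and we have $xyz\neq 0$. Primitive solutions exist for infinitely many prime exponents $n$.
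\end{lemma}

\begin{proof}
If $\ell$ divides two of the terms, then it divides all three. So $\ell\mid z$, and $\ell$ fails to divide one of $x$ and $y$. Since $\ell^2\nmid AB$, one of the three terms then has valuation $1$ and the other two have valuation at least $2$, which is impossible. Applying this to primes in $S_A$ and $S_B$ shows that no term vanishes. Thus $|z|\geq 2$.

If only finitely many prime exponents occurred, infinitely many of the exponents $n$ would be multiples of a fixed $m\geq 7$. The triples $(x,y,z^{n/m})$ would then contradict Theorem \ref{DG}.
\end{proof}

From now on, $(x,y,z)$ is a primitive solution with prime exponent $n=p\geq 7$, $p\notin\Sigma$.

\subsection{Curves with a dihedral action} \label{dihedral}
We use a standard construction; compare \cite{TTV} and \cite{Da00}. Let $N\geq 3$ be odd. Let $\XX\to\XX_0$ be a cover of smooth projective curves over $\Q$, obtained by extracting the $N$th root of a function $h$ whose zeros and poles all have order prime to $N$. Write $\gamma$ for the automorphism that multiplies this root by $\zeta_N$. Suppose that $\XX$ has an involution $\iota$, defined over $\Q$, with $\iota\gamma\iota=\gamma^{-1}$. Suppose also that either $\XX_0$ has genus $0$ and there are four branch points, or $\XX_0$ has genus $1$ and there are two. Each primitive $N$th root of unity is then an eigenvalue of $\gamma$ on $H^1(\XX)$ with multiplicity $2$.

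Let $P\subseteq\Jac(\XX)$ be the abelian subvariety corresponding to these eigenvalues, and put $J(\XX)=(1+\iota)P$. This is an abelian variety over $\Q$ of dimension $\varphi(N)/2$. The endomorphism $\gamma+\gamma^{-1}$ gives it an action of $\Z[\zeta_N+\zeta_N^{-1}]$, defined over $\Q(\zeta_N)^+$. We obtain a compatible system of two-dimensional $\lambda$-adic representations of the Galois group of $\Q(\zeta_N)^+$, with cyclotomic determinant \cite{Ri1}.

The involution $\iota$ exchanges the eigenspaces of $\gamma$ with inverse eigenvalues. Over $\Q(\zeta_N)$, after extending scalars, each representation in the system is therefore isomorphic to an eigenspace of $\gamma$. The same holds modulo $\lambda$ if $\lambda\nmid 2N$. By the Lefschetz formula, the trace of Frobenius at almost every prime $\fL$ of $\Q(\zeta_N)$ is
\begin{equation} \label{sum}
a_{\fL}(J(\XX))=-\sum_{Q}\left(\frac{h(Q)}{\fL}\right)_N .
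\end{equation}
Here $Q$ runs over the points of $\XX_0$ over the residue field, other than the zeros and poles of $h$.

\subsection{The two families}
If $q=2$, we put
$$
a=-ABy, \qquad b=2A^{g+1}B^{g}x, \qquad \mbox{so that} \quad b^2-4a^r=4A^rB^{r-1}Cz^p,
$$
and take
$$
\XX \; : \; Y^2=U^r+(a/U)^r+b, \qquad \gamma(U,Y)=(\zeta U,Y), \qquad \iota(U,Y)=(a/U,Y).
$$
Here $N=r$ and $h=W=U^r$, while $\XX_0$ is the elliptic curve
\begin{equation} \label{E2}
E_2 \; : \; V^2=W(W^2+bW+a^r).
\end{equation}
The variety $J=J(\XX)$ is the Jacobian of the quotient
\begin{equation} \label{hyper}
\XX/\iota \; : \; Y^2=D_a(X)+b,
\end{equation}
where the polynomial $D_a$ is defined by $D_a(U+a/U)=U^r+(a/U)^r$. This is the Frey hyperelliptic curve of \cite{CK} and \cite{CKV}. If $u_1u_2=a$ and $u_1^r+u_2^r=-b$, then the roots of $D_a(X)+b$ are
\begin{equation} \label{roots}
e_k=u_1\zeta^k+u_2\zeta^{-k}, \qquad k\in\F_r,
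\end{equation}
and its discriminant is $\pm r^r(b^2-4a^r)^g$.

If $q=r$, we put
$$
t=-\frac{Ax^r}{By^r}, \qquad \mbox{so that} \quad 1-t=\frac{Cz^p}{By^r},
$$
and take $J=J(\XX)$, where
$$
\XX \; : \; Y^r=h(X)=\frac{X^3(X-1)}{t(X-t)}, \qquad \iota(X,Y)=(t/X,1/Y).
$$
Note that $h(t/X)=1/h(X)$ and that $\XX$ has genus $r-1$. This is a model for one of the hypergeometric Frey objects of \cite{Da00} and \cite{GP}. It differs from the hyperelliptic Jacobian used in \cite{BCDF1} and \cite{BCDF2}.

In both cases, we write $\rho_{J,\lambda}:G_K\to\GL_2(\OO_\lambda)$ for the representations attached to $J$. Since $s\gamma s^{-1}=\gamma^{\omega(s)}$ for $s\in G_\Q$, the traces at primes $\fl$ of $K$ of good reduction satisfy
\begin{equation} \label{equivariant}
a_{s\fl}(J)=s(a_{\fl}(J)).
\end{equation}

\subsection{Reduction outside $S$}

\begin{lemma} \label{local}
Let $\fl$ be a prime of $K$ above $\ell\notin S$.
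\begin{enumerate}
\item If $\ell\nmid ABz$, then $J$ has good reduction at $\fl$.
\item If $\ell\mid z$, then $J$ has totally toric reduction at $\fl$. The module $J[p]$ is unramified at $\fl$ if $\ell\neq p$, and finite flat if $\ell=p$.
\item If $\ell\in S_A\cup S_B$ and $\lambda\nmid\ell$, then inertia at $\fl$ acts in $\rho_{J,\lambda}$ through a finite tame quotient. The eigenvalues of a generator are as follows, where $\xi$ denotes a primitive $r$th root of unity.
$$
\begin{array}{c|cc}
 & \ell\in S_A & \ell\in S_B \\ \hline
q=2 & \pm\sqrt{-1} & (-1)^g\xi^{\pm 1} \\
q=r & \xi^{\pm 1} & \xi^{\pm 1}
\end{array}
$$
\item If $q=r$, $3\nmid v_\ell(z)$ and $\lambda\mid 3$, then the image of inertia at $\fl$ under $\rhobar_{J,\lambda}$ has order $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over the maximal unramified extension $F$ of $\Q_\ell$, write $v=v_\ell$, and use Lemma \ref{coprime} freely. Two standard facts will be needed (see \cite{SGA}, and \cite{El} for $\ell=p$). First, the monodromy pairing of a semistable Jacobian is the length pairing on the cycles of the dual graph, the length of an edge being the thickness of the node. Second, if the reduction is totally toric and this pairing is divisible by $p$, then the periods are units times $p$th powers, and so the $p$-torsion extends to a finite flat group scheme.

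Suppose that $q=2$. Part (1) follows from the discriminant of \eqref{hyper}. If $\ell\mid z$, then $a$ is a unit and $(u_1^r-u_2^r)^2$ has valuation $pv(z)$. We may choose $u_1$ and $u_2$ to be congruent, and then $v(u_1-u_2)=pv(z)/2$. The roots \eqref{roots} meet only in the $g$ pairs $\{e_k,e_{-k}\}$, and $e_k-e_{-k}=(u_1-u_2)(\zeta^k-\zeta^{-k})$. Hence \eqref{hyper} reduces to a rational curve with $g$ nodes of thickness $pv(z)$. This proves (2).

If $\ell\in S_A$, then $v(a)=1$ and $v(b)>r/2$. With $\pi^4=\ell$, the substitution $(X,Y)\mapsto(\pi^2X,\pi^rY)$ gives a model with smooth reduction $Y^2=D_{a/\ell}(X)$. A generator of inertia acts on it by $(X,Y)\mapsto(-X,\sqrt{-1}\,Y)$, whose square is the hyperelliptic involution. If $\ell\in S_B$, then $v(a)\geq 1$ and $v(b)=g$. With $\pi^{2r}=\ell$, the substitution $(X,Y)\mapsto(\pi^{2g}X,\pi^{rg}Y)$ gives the smooth reduction $Y^2=X^r+b/\ell^g$. A generator of inertia acts on it by $(X,Y)\mapsto(\xi X,(-1)^gY)$. As $\det\rho_{J,\lambda}$ is trivial on inertia, (3) follows.

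Now suppose that $q=r$. If $t$ and $1-t$ are units, then $\XX$ has good reduction. If $v(t)\neq 0$, the leading terms of $h$ in the coordinates $X$ and $W=X/t$ are
$$
\begin{array}{lll}
t^{-1}X^2(X-1) & \mbox{and} \quad tW^3/(1-W), & \mbox{if } v(t)>0, \\[2pt]
-t^{-2}X^3(X-1) & \mbox{and} \quad t^2W^4/(W-1), & \mbox{if } v(t)<0.
\end{array}
$$
Each of these functions has three zeros and poles, all of order prime to $r$. Over $F(t^{1/r})$, the reduction of $\XX$ thus has two components of genus $g$, and so $\Jac(\XX)$ has good reduction. Inertia acts on each component through the deck transformations, by the Kummer character of the power of $t$ displayed. Since $r\mid v(t)$ if $\ell\nmid AB$, and $v(t)\equiv\pm1 \pmod r$ if $\ell\mid AB$, we obtain (1) and (3).

Finally, let $\ell\mid z$, so that $v(1-t)=pv(z)$. In the coordinates $X$ and $W=(X-1)/(t-1)$, the curve reduces to the rational curves $Y^r=X^3$ and $Y^r=W/(W-1)$. On the annulus between them we have $h\equiv 1$, and the cover splits. The two components are therefore joined by $r$ nodes of thickness $pv(z)$. So $\Jac(\XX)$ has totally toric reduction, and its monodromy pairing is $pv(z)$ times a form of rank $r-1$ and determinant $r$. This gives (2), as $J[p]$ is a direct summand of $\Jac(\XX)[p]$.

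If $3\nmid v(z)$, the pairing is nondegenerate modulo $3$. A generator $\tau$ of tame inertia then acts unipotently on $\Jac(\XX)[3]$, with $\tau-1$ of rank $r-1$. It must act nontrivially on each of the $r-1$ two-dimensional eigenspaces of $\gamma$, which proves (4).
\end{proof}

\section{Congruences for the traces} \label{cong}

Recall that $2$ is unramified in $K$.

\begin{lemma} \label{cong2}
If $q=2$ and $\fl\nmid 2$ is a prime of good reduction for $J$, then
$$
a_{\fl}(J)\equiv\zeta^m+\zeta^{-m} \pmod{2\OO} \quad \mbox{for some } m\in\F_r.
$$
\end{lemma}

\begin{proof}
The module $J[2]$ is free of rank $2$ over $\OO/2\OO$, and each $\sigma\in G_K$ acts on it with determinant $1$. Hence $\sigma+\sigma^{-1}$ acts as the trace of $\sigma$. Now $J[2]$ is generated by the classes $P_k=(e_k,0)-\infty$, and the element $\zeta^m+\zeta^{-m}$ of $\OO$, which acts as $\gamma^m+\gamma^{-m}$, sends $P_k$ to $P_{k+m}+P_{k-m}$. By \eqref{roots}, $\sigma$ permutes the $P_k$ through a map $k\mapsto\pm k+m$. If the sign is positive, then $\sigma+\sigma^{-1}$ acts as $\zeta^m+\zeta^{-m}$. If it is negative, then $\sigma=\sigma^{-1}$ on $J[2]$, and the trace is $0\equiv\zeta^0+\zeta^{0}$.
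\end{proof}

Let $\varpi=2-\zeta-\zeta^{-1}$, which generates the prime $\fr$ of $K$ above $r$. If $r\geq 5$, then $\varpi^2\mid r$. For $\theta\in L^\times$, define the Kummer character $\kappa_\theta:G_L\to\F_r$ by $\sigma(\theta^{1/r})=\zeta^{\kappa_\theta(\sigma)}\theta^{1/r}$. The next computation is of the same type as Iwasawa's for Jacobi sums \cite{Iw}.

\begin{lemma} \label{congr}
Let $q=r$ and $\theta=AB^{-4}(Cz^p)^3$. For every $\sigma\in G_L$, we have
$$
\tr\rho_{J,\fr}(\sigma)\equiv 2-\varpi\,\kappa_{A/B}(\sigma)\,\kappa_\theta(\sigma) \pmod{\varpi^2}.
$$
\end{lemma}

\begin{proof}
By Chebotarev's theorem, we may take $\sigma$ to be a Frobenius element at a prime $\fL$ outside any given finite set. Let $k$ be the residue field, and write $\zeta^{\ind c}$ for the $r$th power residue symbol of $c\in k^\times$. Let $\sum'$ denote a sum over $X\in k\setminus\{0,1,t\}$. The number of terms is $\#k-3\equiv-2\pmod r$. The sum \eqref{sum} is real, and $\zeta^m+\zeta^{-m}\equiv 2-m^2\varpi \pmod{\varpi^2}$. Hence
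\begin{equation} \label{expand}
a_{\fL}(J)\equiv 2+\frac{\varpi}{2}\sum\nolimits'(\ind h(X))^2 \pmod{\varpi^2}.
\end{equation}

We evaluate this sum in $\F_r$. Since $r\geq 5$, the sums of $\ind c$ and of $(\ind c)^2$ over $k^\times$ both vanish. For distinct $c_1,c_2\in k$, the quotient $(X-c_1)/(X-c_2)$ takes each value in $k^\times\setminus\{1\}$ once. Summing the square of its index, we find that
\begin{equation} \label{pair}
\sum_{X\neq c_1,c_2}\ind(X-c_1)\ind(X-c_2)=-(\ind(c_1-c_2))^2.
\end{equation}
Put $\alpha=\ind t$, $\beta=\ind(1-t)$, $u=\ind X$ and $w=\ind((X-1)/(X-t))$. In $\sum'$, the argument of $u$ runs over $k^\times\setminus\{1,t\}$ and that of $w$ over $k^\times\setminus\{1,1/t\}$. Together with \eqref{pair}, this gives
$$
\sum\nolimits'u=-\alpha, \quad \sum\nolimits'w=\alpha, \quad \sum\nolimits'u^2=\sum\nolimits'w^2=-\alpha^2, \quad \sum\nolimits'uw=\alpha^2-\alpha\beta.
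$$
As $\ind h(X)=3u+w-\alpha$, the sum in \eqref{expand} equals $-2\alpha(\alpha+3\beta)$. It remains to note that $t$ and $t(1-t)^3$ agree with $A/B$ and $\theta$, respectively, up to $r$th powers.
\end{proof}

The important feature of Lemma \ref{congr} is that the factor $\kappa_{A/B}$ does not depend on the solution.

\section{Modularity and level lowering} \label{modular}

All Hilbert newforms below have parallel weight $2$. We appeal to the following two results, in which $F$ is a totally real field.

\begin{theorem}[{Khare--Thorne \cite[Theorem 1.1]{KT}}] \label{lift}
Let $\ell$ be an odd prime, and let $\rho:G_F\to\GL_2(\overline{\Q}_\ell)$ be continuous, totally odd, unramified almost everywhere, and de Rham above $\ell$ with Hodge--Tate weights $\{0,1\}$ at every embedding. If $\rhobar$ is modular and is absolutely irreducible on $G_{F(\zeta_\ell)}$, then $\rho$ is modular.
\end{theorem}

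\begin{theorem}[{\cite{Fu}, \cite{Ja}, \cite{Ra}; see also \cite[Th\'eor\`eme 3.2.2]{BrDi}}] \label{lower}
Let $p\geq 7$ be unramified in $F$, and let $\rhobar:G_F\to\GL_2(\overline{\F}_p)$ arise from a newform with trivial character. Suppose that $\rhobar$ is absolutely irreducible on $G_{F(\zeta_p)}$ and finite flat at every prime above $p$. Then $\rhobar$ arises from a newform with trivial character whose level is prime to $p$ and divisible only by primes at which $\rhobar$ is ramified.
\end{theorem}

\subsection{Irreducibility} \label{irred}
We will use the following remark several times. Suppose that a two-dimensional representation is tamely ramified at a prime of norm $\ell$, and that a generator $\tau$ of tame inertia has distinct eigenvalues $\eta$ and $\eta^{-1}$, with $\eta^\ell=\eta^{-1}$. A Frobenius element conjugates $\tau$ to $\tau^\ell$, and so exchanges the two eigenlines. The representation is therefore absolutely irreducible.

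The prime supplied by (H1) splits completely in $K$. By Lemma \ref{local}(3), it follows that $\rhobar_{J,\lambda}$ is absolutely irreducible whenever $\lambda\mid p$, and also when $\lambda\mid 3$ and $r\geq 5$.

\begin{lemma} \label{TW}
If $\fp\mid p$, then $\rhobar_{J,\fp}$ is absolutely irreducible on $G_{K(\zeta_p)}$.
\end{lemma}

\begin{proof}
If not, then $\rhobar_{J,\fp}$ is induced from the quadratic subextension of $K(\zeta_p)/K$, which is ramified above $p$. Inertia at a prime above $p$ then acts tamely, and its projective image has order $2$. On the other hand, $J[p]$ is finite flat there by Lemma \ref{local}. By Raynaud \cite[Corollaire 3.4.4]{Ray}, the ratio of the two inertial characters is $\psi^e$, where $\psi$ is a fundamental character of some level $m$ and $e=\sum_{i=0}^{m-1}\pm p^i$. Since $0<2|e|<p^m-1$, this ratio has order greater than $2$.
\end{proof}

\subsection{Modularity}
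The next result is essentially contained in \cite{CKV} and \cite{MPV}. In our situation there is a short direct proof, along the lines of Darmon \cite{Da99}, which we include.

\begin{prop} \label{modularity}
If $p$ is large enough in terms of $A$, $B$, $C$ and $r$, then $J$ is modular over $K$.
\end{prop}

\begin{proof}
For $r=3$, $J$ is an elliptic curve over $\Q$, and we apply \cite{BCDT}. Let $r\geq 5$. Suppose that $E/\Q$ is an elliptic curve with $E[r]$ irreducible, and that $v_\ell(j(E))$ is negative and prime to $r$ for some $\ell\neq r$. Then the image of $G_\Q$ on $E[r]$ has an element of order $r$, and so contains $\SL_2(\F_r)$ by \cite[Proposition 15]{Se}. As this group is perfect, $E[r]$ is absolutely irreducible over every abelian extension of $\Q$. It is also modular over every real abelian field, by \cite{BCDT} and cyclic base change.

Let $q=2$. The curve $E_2$ of \eqref{E2} has $c_4=16(b^2-3a^r)$ and $\Delta=16a^{2r}(b^2-4a^r)$. At $\ell\in S_A$, these have valuations $r$ and $3r$, so inertia acts through a cyclic group of order $4$. By (H2) and Section \ref{irred}, $E_2[r]$ is irreducible. At $\ell\in S_B$, we have $v_\ell(j(E_2))=-2-2rv_\ell(y)$. Thus the previous paragraph applies to $E_2$. Reducing \eqref{sum} modulo $1-\zeta$, we obtain
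$$
a_{\fL}(J)\equiv-(\Nm\fL+1-a_{\fL}(E_2)-2)\equiv a_{\fL}(E_2).
$$
So $\rhobar_{J,\fr}$ and $E_2[r]$ are isomorphic on $G_L$, and differ on $G_K$ by at most a quadratic twist. Theorem \ref{lift} shows that $J$ is modular.

Let $q=r$. Choose an integer $e$ with $e\equiv 2\pmod r$ and $e\equiv 0\pmod 3$. For $N\in\{3,r,3r\}$, apply Section \ref{dihedral} to
$$
\XX_N \; : \; Y^N=t^{-1}X^{e+1}\left(\frac{X-1}{X-t}\right)^{e-1}, \qquad \iota(X,Y)=(t/X,1/Y).
$$
Then $J(\XX_r)=J$. Write $J'=J(\XX_{3r})$, $M=\Q(\zeta_{3r})$ and $K'=M^+$, and note that $K'(\zeta_3)=K'(\zeta_r)=M$.

The curve $\XX_3$ has the model $tY^3(X-1)=X(X-t)$. Solving for $X$, we may write it as $Z^2=t^2(1+Y^3)^2-4tY^3$. The functions $W=-tY/(1+Y)^2$ and $V=tZ/(1+Y)^3$ map it onto the elliptic curve
$$
E_3 \; : \; V^2=4W^3+(3tW+t^2)^2, \qquad j(E_3)=\frac{27t(9t-8)^3}{t-1}.
$$
Over $\Q(\zeta_3)$, the Jacobian of $\XX_3$ is isogenous to $J(\XX_3)^2$, and so $J(\XX_3)$ is isogenous to $E_3$. The curve $E_3$ has a rational point of order $3$, and $v_\ell(j(E_3))=-3-3rv_\ell(y)$ for $\ell\in S_B$. By Mazur \cite{Ma} and Kenku \cite{Ke}, an elliptic curve over $\Q$ with a cyclic isogeny of degree $3r$ has $r\in\{5,7\}$ and $j\in\Z[1/2]$. Hence $E_3[r]$ is irreducible, and the first paragraph applies to $E_3$.

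In formula \eqref{sum} for $J'$, the residue symbol is a product of characters of orders $3$ and $r$. The second is trivial modulo a prime above $r$, and the first is trivial modulo a prime above $3$. Up to semisimplification, the corresponding residual representations of $J'$ therefore agree on $G_M$ with $E_3[r]$, and with $\rhobar_{J,\lambda}$ for some $\lambda\mid 3$, respectively. As in the case $q=2$, the first congruence shows that $J'$ is modular over $K'$. If $\rhobar_{J,\lambda}$ is absolutely irreducible on $G_M$, the second congruence shows in the same way that $J$ is modular over $K'$, and hence over $K$ by cyclic descent.

To prove this irreducibility, suppose first that $3\mid v_\ell(z)$ for all $\ell\notin S$. Then $z^p=cw^3$, with $c$ in a fixed finite set of integers, and $(x,y,w)$ is a primitive solution of $Ax^r+By^r=Ccw^3$. As $|z|\geq 2$, Theorem \ref{DG} bounds $p$. For larger $p$, Lemma \ref{local}(4) gives an element of order $3$ in $\rhobar_{J,\lambda}(G_M)$. Since $\rhobar_{J,\lambda}$ is absolutely irreducible on $G_K$, it is semisimple on the normal subgroup $G_M$. If it were a sum of two characters there, the image of $G_M$ would have order prime to $3$.
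\end{proof}

\subsection{A single newform}

\begin{prop} \label{limit}
There are a newform $f$ over $K$, with trivial character and level supported above $\Sigma$, and a sequence of primitive solutions, with Frey varieties $J_1,J_2,\ldots$, such that the following hold.
\begin{enumerate}
\item If $\fl$ does not lie above $\Sigma$, then, for all large $i$, the variety $J_i$ has good reduction at $\fl$ and $a_{\fl}(f)=a_{\fl}(J_i)$.
\item For each prime $\lambda$ of $K$, the form $f$ has a representation $\rho_{f,\lambda}:G_K\to\GL_2(\OO_\lambda)$, with cyclotomic determinant.
\item If $\fl$ lies above $S_A\cup S_B$ and $\lambda\mid 2r$, then, for all large $i$, the restrictions of $\rho_{f,\lambda}$ and $\rho_{J_i,\lambda}$ to inertia at $\fl$ are isomorphic over $K_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{coprime}, we may take solutions with prime exponents $p_i\to\infty$. Choose primes $\fP_i\mid p_i$ of $\overline{\Q}$, lying above primes $\fp_i$ of $K$. For large $i$, Lemmas \ref{local} and \ref{TW} and Proposition \ref{modularity} allow us to apply Theorem \ref{lower}. We obtain newforms $f_i$, of level supported above $\Sigma$, with $\rhobar_{f_i,\fP_i}\simeq\rhobar_{J_i,\fp_i}$.

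The exponent of a prime in the level of $f_i$ exceeds the Swan conductor by at most $2$. The Swan conductor is unchanged by reduction modulo $\fP_i$, and that of $J_i$ is bounded independently of $i$ by \cite{BK}. The levels are thus bounded, and after passing to a subsequence we have $f_i=f$ for all $i$.

Fix $\fl$ not above $\Sigma$. For large $i$, Lemma \ref{local} shows that $a_{\fl}(f)$ is congruent modulo $\fP_i$ to $a_{\fl}(J_i)$ if the reduction is good, and to $\pm(\Nm\fl+1)$ if it is toric. By the Weil bounds, these numbers lie in a finite set independent of $i$. So the congruence is an equality for large $i$. The toric case is then excluded by the bound $|a_{\fl}(f)|\leq 2\sqrt{\Nm\fl}$ of \cite{Bl}. This proves (1).

In particular, the $\lambda$-adic representation of $f$ has traces in $K_\lambda$. It can be realized over $K_\lambda$, because a complex conjugation has the distinct rational eigenvalues $\pm1$. Choosing a stable lattice gives (2).

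Finally, fix $\fl$ above $S_A\cup S_B$. By local-global compatibility \cite{Ca}, \cite{Ta}, the trace of $\rho_{f,\lambda}$ on inertia at $\fl$ takes finitely many values, which are algebraic integers independent of $\lambda\nmid\Nm\fl$. The same is true for the modular variety $J_i$, and there the values lie in a fixed finite set by Lemma \ref{local}(3). The two trace functions are congruent modulo $\fP_i$, and so are equal for large $i$. Wild inertia has finite image under $\rho_{f,\lambda}$, and therefore acts trivially. A generator of tame inertia has the same two distinct eigenvalues in both representations, which proves (3).
\end{proof}

\section{Finishing the proof of Theorem \ref{main2}} \label{finish}

Let $f$ be the newform of Proposition \ref{limit}. By part (3) of that result, the table in Lemma \ref{local} applies to $f$. We now extract the $S$-unit $d$ from $f$.

\subsection{The case $q=2$}
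The traces of the $\rho_{f,\lambda}$ with $\lambda\mid 2$ together define a continuous function $T:G_K\to\OO/2\OO$. By Proposition \ref{limit}(1), Lemma \ref{cong2} and Chebotarev's theorem, we may write
$$
T(\sigma)=\zeta^{m(\sigma)}+\zeta^{-m(\sigma)} \qquad \mbox{for all } \sigma\in G_K.
$$
Here $m(\sigma)\in\F_r$ is determined up to sign by $T(\sigma)$, and indeed by $T(\sigma)$ modulo any single $\lambda\mid 2$. In the same way, \eqref{equivariant} gives $T(s\sigma s^{-1})=s(T(\sigma))$, that is,
\begin{equation} \label{m-eq}
m(s\sigma s^{-1})=\pm\,\omega(s)\,m(\sigma) \qquad \mbox{for } s\in G_\Q, \ \sigma\in G_K.
\end{equation}

Fix $\lambda\mid 2$, write $\rho=\rho_{f,\lambda}$, and let $G\subseteq\SL_2(\OO/\lambda)$ be the image of $\rhobar$. The element $\rhobar(\sigma)$ has order $r$ if $m(\sigma)\neq 0$, and order at most $2$ otherwise. By (H1) and the remark in Section \ref{irred}, $G$ is absolutely irreducible. Dickson's classification shows that $G$ is either dihedral, of order twice an odd number, or isomorphic to $\SL_2(\F_{2^k})$ with $k\geq 2$. The latter group has elements of the distinct odd orders $2^k-1>1$ and $2^k+1$, and so cannot occur. Hence $G$ is dihedral of order $2r$.

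Let $R\subset G_K$ be the inverse image of the subgroup of order $r$. There is a surjective homomorphism $\mu:R\to\F_r$ with $\mu(\sigma)=\pm m(\sigma)$. The group $R$ is generated by the $\sigma\in G_K$ with $m(\sigma)\neq 0$, so it is normal in $G_\Q$ by \eqref{m-eq}. The same formula shows that the homomorphism $\sigma\mapsto\mu(s\sigma s^{-1})$ has the same kernel as $\mu$, and then that
\begin{equation} \label{chi}
\mu(s\sigma s^{-1})=\chi(s)\,\omega(s)\,\mu(\sigma) \qquad \mbox{for } s\in G_\Q, \ \sigma\in R,
\end{equation}
where $\chi:G_\Q\to\{\pm1\}$ is a character. On $G_K$, the product $\chi\omega$ is the quadratic character with kernel $R$. In particular, $\chi$ is continuous.

We next determine the ramification of $\chi$ at a prime $\ell\notin S$. An inertia group at $\ell$ lies in $G_L$. Thus $\chi$ is ramified at $\ell$ precisely when the image of this group in $G$ has even order. The image is trivial if $\ell\notin\Sigma$, and has order $r$ if $\ell\in S_B$. If $\ell\in S_A$, a generator $\tau$ of tame inertia has eigenvalues $\pm\sqrt{-1}$, and so
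$$
\det(\rho(\tau)-1)=2\not\equiv 0 \pmod{\lambda^2}.
$$
It follows that $\rhobar(\tau)\neq 1$, and hence that $\rhobar(\tau)$ has order $2$. Outside $S$, the character $\chi$ is therefore ramified exactly at the primes in $S_A$. So $\chi$ is the character of $\Q(\sqrt{Ad})$ for some $S$-unit $d$.

Finally, let $\ell\in S_B$. In a decomposition group of $G_\Q$ at $\ell$, take a Frobenius element $\phi$ and a lift $\tau$ of a generator of tame inertia. Then $\tau\in R$, $\mu(\tau)\neq 0$ and $\mu(\phi\tau\phi^{-1})=\ell\mu(\tau)$. Since $\omega(\phi)=\ell$, formula \eqref{chi} gives $\chi(\phi)=1$. Thus $Ad$ is a square modulo $\ell$, as required.

\subsection{The case $q=r$}
Let $\rho$ be the restriction of $\rho_{f,\fr}$ to $G_L$, and put $\kappa=\kappa_{A/B}$. Proposition \ref{limit}(1), Lemma \ref{congr} and Chebotarev's theorem give
\begin{equation} \label{inherit}
\tr\rho\equiv 2 \pmod{\varpi} \ \mbox{ on } G_L, \qquad \tr\rho\equiv 2 \pmod{\varpi^2} \ \mbox{ on } \ker\kappa.
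\end{equation}
We also have $\det\rho\equiv 1$ modulo $r$, and hence modulo $\varpi^2$. The image of $\rhobar$ is thus an $r$-group, and in a suitable basis
$$
\rho=\begin{pmatrix} 1+\varpi m_{11} & m_{12} \\ \varpi m_{21} & 1+\varpi m_{22} \end{pmatrix},
$$
with integral functions $m_{jk}$. As in Ribet's method \cite{Ri2}, we consider the off-diagonal entries. The reductions $\psi_1$ and $\psi_2$ of $m_{12}$ and $m_{21}$ modulo $\varpi$ are homomorphisms $G_L\to\F_r$, unramified outside $\Sigma$. The determinant gives $m_{11}+m_{22}\equiv m_{12}m_{21}\pmod\varpi$, and so
\begin{equation} \label{product}
\tr\rho\equiv 2+\varpi\,\psi_1\psi_2 \pmod{\varpi^2}.
\end{equation}
Moreover, if $\rho(\sigma)$ and $\rho(\tau)$ commute, then comparing the upper left entries of their two products gives
\begin{equation} \label{commute}
\psi_1(\sigma)\psi_2(\tau)=\psi_1(\tau)\psi_2(\sigma).
\end{equation}

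The primes in $S_A\cup S_B$ do not divide $Cz$. By Proposition \ref{limit}(3), Lemma \ref{congr} and \eqref{product}, we therefore have
\begin{equation} \label{on-inertia}
-\psi_1\psi_2=\kappa\,\kappa_{AB^{-4}} \quad \mbox{on every inertia group above } S_A\cup S_B.
\end{equation}
On such a group $\kappa$ is nonzero, and $\kappa_{AB^{-4}}$ equals $\kappa$ above $S_A$ and $4\kappa$ above $S_B$. In particular, $\psi_1$ and $\psi_2$ are both nonzero.

By \eqref{inherit} and \eqref{product}, the group $\ker\kappa$ is contained in $\ker\psi_1\cup\ker\psi_2$. A group is never the union of two proper subgroups, so one of $\psi_1$ and $\psi_2$ is a nonzero multiple of $\kappa$. We may thus write $-\psi_1\psi_2=\kappa\kappa'$, where $\kappa'$ is a nonzero multiple of the other. By \eqref{on-inertia}, the homomorphism $\kappa'-\kappa_{AB^{-4}}$ is unramified above $S_A\cup S_B$, and hence everywhere outside $S$. Kummer theory now gives
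$$
\kappa'=\kappa_{\varepsilon AB^{-4}},
$$
where $\varepsilon\in L^\times$ has valuation divisible by $r$ at every prime not above $S$. The norm $\Nm_{L/\Q}(\varepsilon)$ is then an $S$-unit times an $r$th power. Since $r\neq 3$, it equals $d^3$ times an $r$th power, for some $S$-unit $d$.

Let $\ell\in S_B$, and let $\fL$ be any prime of $L$ above $\ell$. The image under $\rho$ of inertia at $\fL$ is cyclic of order $r$, and $\Nm\fL\equiv 1\pmod r$. So the decomposition group at $\fL$ has abelian image. For $\sigma$ and $\tau$ in this group, \eqref{commute} becomes
$$
\kappa'(\sigma)\kappa(\tau)=\kappa'(\tau)\kappa(\sigma).
$$
Taking $\tau$ in inertia with $\kappa(\tau)\neq 0$, we find that $\kappa'=4\kappa$ on the whole decomposition group. In other words,
$$
\varepsilon AB^{-4}\cdot(A/B)^{-4}=\varepsilon A^{-3}
$$
is an $r$th power in $L_{\fL}$. As this holds for every $\fL\mid\ell$, the norm $\Nm_{L/\Q}(\varepsilon)A^{-3(r-1)}$ is an $r$th power in $\Q_\ell$. Hence so is $(Ad)^3$, and so is $Ad$. This completes the proof of Theorem \ref{main2}. \qed

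\section{Some applications of the criterion} \label{apps}

\subsection{Proof of Theorems \ref{main1} and \ref{main3}}
Call a triple $(A,B,C)$ {\it exceptional} if \eqref{main-eq} has primitive solutions for infinitely many $n$. We let $A$ and $B$ range over the nonzero integers in $[-H,H]$, with $C$ either fixed or in the same range. Fix a large integer $P>r$, with $P>|C|$ if $C$ is fixed. Write $\nu(m)$ for the number of distinct prime factors of $m$.

We first discard the triples for which $\ell^2\mid ABC$ for some prime $\ell>P$. They form a proportion $O(1/P)$. For the others, $S$ is contained in
$$
S'=\{\ell : \ell\leq P \mbox{ or } \ell\mid C\},
$$
and every prime factor of $A$ or $B$ that exceeds $P$ lies in $S_A$ or $S_B$, respectively. The sum of the reciprocals of the primes in a reduced residue class diverges, so almost all integers have more than any given number of prime factors in that class. After discarding a further proportion $o(1)$, we may thus assume (H1) and (H2).

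Now fix $B$ and $C$ occurring in one of the remaining triples. Let $k(B)$ be the number of primes $\ell>P$ with $\ell\mid B$ and $\ell\equiv 1\pmod q$, and let $Q\leq H$ be their product. None of them lies in $S'$. The $S'$-units fall into at most $2q^{P+\nu(C)}$ classes modulo $q$th powers. For $d$ in a given class, the condition that $Ad$ be a nonzero $q$th power modulo each prime factor of $Q$ confines $A$ to at most $Qq^{-k(B)}$ residue classes modulo $Q$. Each residue class has at most $3H/Q$ members in $[-H,H]$. By Theorem \ref{main2}, the number of remaining exceptional triples with the given $B$ and $C$ is at most
\begin{equation} \label{count}
6H\,q^{P+\nu(C)-k(B)}.
\end{equation}

If $C$ is fixed, then \eqref{count} is $o(H)$ for all but $o(H)$ values of $B$. The exceptional pairs therefore have upper density $O(1/P)$. Letting $P\to\infty$ proves the first assertion of Theorem \ref{main1}. The second follows on applying Theorem \ref{DG} to each $n$ with $7\leq n\leq n_0$.

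If $q=2$ and $C$ varies, then $k(B)\geq\nu(B)-P$. By the Erd\H{o}s--Kac theorem, the inequality
$$
\nu(B)-\nu(C)>(\log\log H)^{1/4}
$$
holds for a proportion $1/2+o(1)$ of the pairs $(B,C)$. For these pairs, \eqref{count} is again $o(H)$. Letting $P\to\infty$ proves Theorem \ref{main3}. \qed

\subsection{Proof of Corollary \ref{cor}}
Here $S=\{2,3,r\}$ and $S_A=\{7\}$, and (H1) and (H2) hold. By quadratic reciprocity, $-1$, $2$, $3$ and $r$ are squares modulo $\ell_2$, while $7$ is not. So $7d$ is a nonresidue modulo $\ell_2$ for every $S$-unit $d$, and Theorem \ref{main2} applies. For $r=5$, the prime $409$ can play both roles, since it is congruent to $-1$ modulo $5$, to $1$ modulo $24$, and to $3$ modulo $7$. \qed

\subsection{Limitations} \label{limits}
The exceptional set in Theorem \ref{main1} is infinite. Indeed, a solution of $Ax^q+By^r=C$ gives a primitive solution of \eqref{main-eq} with $z=1$ for every $n$. Theorem \ref{main2} also gives no information when $A$ is an $S$-unit, and so does not bear on the case $A=B=C=1$. We have used Theorem \ref{DG}, so our proof does not yield a value for $n_0$. Finally, when $q$ and $r$ are distinct odd primes, we know of no analogue of Lemmas \ref{cong2} and \ref{congr}, and the statement of Theorem \ref{main1} remains open.

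\begin{thebibliography}{99}

\bibitem{BBF}
M. A. Bennett, C. Bruni and N. Freitas,
Sums of two cubes as twisted perfect powers, revisited,
{\em Algebra Number Theory} 12 (2018), 959--999.

\bibitem{BD}
M. A. Bennett and S. R. Dahmen,
Klein forms and the generalized superelliptic equation,
{\em Ann. of Math.} 177 (2013), 171--239.

\bibitem{BCDF1}
N. Billerey, I. Chen, L. Dieulefait and N. Freitas,
On Darmon's program for the generalized Fermat equation, I,
arXiv:2205.15861.

\bibitem{BCDF2}
N. Billerey, I. Chen, L. Dieulefait and N. Freitas,
Legendre descent for generalized Fermat equations,
arXiv:2612.35775.

\bibitem{Bl}
D. Blasius,
Hilbert modular forms and the Ramanujan conjecture,
in {\em Noncommutative Geometry and Number Theory}, Vieweg, 2006, 35--56.

\bibitem{BCDT}
C. Breuil, B. Conrad, F. Diamond and R. Taylor,
On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises,
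{\em J. Amer. Math. Soc.} 14 (2001), 843--939.

\bibitem{BrDi}
C. Breuil and F. Diamond,
Formes modulaires de Hilbert modulo $p$ et valeurs d'extensions entre caract\`eres galoisiens,
{\em Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014), 905--974.

\bibitem{BK}
A. Brumer and K. Kramer,
The conductor of an abelian variety,
{\em Compositio Math.} 92 (1994), 227--248.

\bibitem{Ca}
H. Carayol,
Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert,
{\em Ann. Sci. \'Ec. Norm. Sup\'er.} 19 (1986), 409--468.

\bibitem{CKV}
P.-J. Cazorla Garc\'{\i}a, A. Koutsianas and L. Villagra Torcomian,
The generalized Fermat equation $Ax^2+By^r=Cz^p$ and applications,
arXiv:2605.02632.

\bibitem{CPV}
P.-J. Cazorla Garc\'{\i}a, A. Pacetti and L. Villagra Torcomian,
Trivial solutions in generalized Fermat equations,
arXiv:2611.10667.

\bibitem{CK}
I. Chen and A. Koutsianas,
Darmon's program: a survey,
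arXiv:2507.15149.

\bibitem{Da99}
H. Darmon,
Modularity of fibres in rigid local systems,
{\em Ann. of Math.} 149 (1999), 1079--1086.

\bibitem{Da00}
H. Darmon,
Rigid local systems, Hilbert modular forms, and Fermat's last theorem,
{\em Duke Math. J.} 102 (2000), 413--449.

\bibitem{DG}
H. Darmon and A. Granville,
On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$,
{\em Bull. London Math. Soc.} 27 (1995), 513--543.

\bibitem{El}
J. S. Ellenberg,
Finite flatness of torsion subschemes of Hilbert--Blumenthal abelian varieties,
{\em J. Reine Angew. Math.} 532 (2001), 1--32.

\bibitem{Fr}
N. Freitas,
On Fermat-type equations of signature $(r,r,p)$,
arXiv:2609.32509.

\bibitem{Fu}
K. Fujiwara,
Level optimization in the totally real case,
arXiv:math/0602586.

\bibitem{GP}
F. Golfieri Madriaga and A. Pacetti,
Hypergeometric motives and the generalized Fermat equation,
arXiv:2412.08804.

\bibitem{SGA}
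A. Grothendieck,
Mod\`eles de N\'eron et monodromie,
Expos\'e IX in {\em SGA 7 I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Iw}
K. Iwasawa,
A note on Jacobi sums,
{\em Symposia Math.} 15 (1975), 447--459.

\bibitem{Ja}
F. Jarvis,
Correspondences on Shimura curves and Mazur's principle at $p$,
{\em Pacific J. Math.} 213 (2004), 267--280.

\bibitem{Ke}
M. A. Kenku,
On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class,
{\em J. Number Theory} 15 (1982), 199--202.

\bibitem{KT}
C. Khare and J. A. Thorne,
Automorphy of some residually $S_5$ Galois representations,
{\em Math. Z.} 286 (2017), 399--429.

\bibitem{Kr}
A. Kraus,
Majorations effectives pour l'\'equation de Fermat g\'en\'eralis\'ee,
{\em Canad. J. Math.} 49 (1997), 1139--1161.

\bibitem{Ma}
B. Mazur,
Rational isogenies of prime degree,
{\em Invent. Math.} 44 (1978), 129--162.

\bibitem{MPV}
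D. Mocanu, A. Pacetti and L. Villagra Torcomian,
On modularity of totally real rank $2$ hypergeometric motives and Darmon's program,
arXiv:2612.18507.

\bibitem{Ra}
A. Rajaei,
On the levels of mod $\ell$ Hilbert modular forms,
{\em J. Reine Angew. Math.} 537 (2001), 33--65.

\bibitem{Ray}
M. Raynaud,
Sch\'emas en groupes de type $(p,\ldots,p)$,
{\em Bull. Soc. Math. France} 102 (1974), 241--280.

\bibitem{Ri1}
K. A. Ribet,
Galois action on division points of abelian varieties with real multiplications,
{\em Amer. J. Math.} 98 (1976), 751--804.

\bibitem{Ri2}
K. A. Ribet,
A modular construction of unramified $p$-extensions of $\Q(\mu_p)$,
{\em Invent. Math.} 34 (1976), 151--162.

\bibitem{Se}
J.-P. Serre,
Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques,
{\em Invent. Math.} 15 (1972), 259--331.

\bibitem{TTV}
W. Tautz, J. Top and A. Verberkmoes,
Explicit hyperelliptic curves with real multiplication and permutation polynomials,
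{\em Canad. J. Math.} 43 (1991), 1055--1064.

\bibitem{Ta}
R. Taylor,
On Galois representations associated to Hilbert modular forms,
{\em Invent. Math.} 98 (1989), 265--280.

\end{thebibliography}
\end{document}
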